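\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\tM}{\widetilde M}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Totally umbilical hypersurfaces and Killing spinors]{Totally umbilical hypersurfaces and \texorpdfstring{$\Spinc$}{Spinc} Killing spinors: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gro{\ss}e and Nakad states that totally umbilical hypersurfaces of a $\Spinc$ manifold have constant mean curvature if the manifold has dimension at least $5$ and carries a parallel or real Killing spinor, or has dimension at least $3$ and carries an imaginary Killing spinor. We show that the statement is false in dimension $3$, and we deduce all its other cases from one pointwise lemma and a dimension count. The same proof covers non-parallel real Killing spinors in dimension $4$.
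\end{abstract}

\maketitle

\section{Introduction}

The Codazzi equation expresses the derivative of the mean curvature of a totally umbilical hypersurface through the ambient curvature. Its trace gives a classical fact, found in the work of O.~Kowalski \cite{Kow}:

\begin{thm}\label{thm:Kow}
In an Einstein manifold of dimension at least $3$, the mean curvature of a connected totally umbilical hypersurface is constant.
\end{thm}

Let $(\tM^{m+1},g)$ be a connected Riemannian $\Spinc$ manifold. An \emph{$\alpha$-Killing spinor} is a spinor field $\psi\not\equiv0$ with
\begin{equation}\label{eq:Killing}
\tn_X\psi=\alpha X\cdot\psi\qquad\text{for all }X\in T\tM,
\end{equation}
where $\alpha\in\R\cup\ii\R$ is a constant. It is called parallel if $\alpha=0$, real if $\alpha\in\R$, and imaginary if $\alpha\in\ii\R\setminus\{0\}$.\medskip

In the Spin case such a spinor forces the metric to be Einstein, so that Theorem~\ref{thm:Kow} applies. In the $\Spinc$ case it does not. K\"ahler and Sasakian manifolds occur in A.~Moroianu's classification for real $\alpha$ \cite{Mor}. For imaginary $\alpha$, the warped products of H.~Baum \cite{Baum} can be built on any manifold with a parallel $\Spinc$ spinor \cite{GN15}; see \cite{Car} for recent classification results. Nevertheless, N.~Gro{\ss}e and R.~Nakad \cite[Theorem~1.2]{GN} stated that the conclusion of Theorem~\ref{thm:Kow} persists if $\alpha$ is real and $m+1\geq5$, or if $\alpha$ is imaginary and $m+1\geq3$. Our main purpose is to give a short proof of this result, in the following corrected and slightly extended form:

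\begin{thm}\label{thm:main}
Let $\tM^{m+1}$ be a connected Riemannian $\Spinc$ manifold with an $\alpha$-Killing spinor, $\alpha\in\R\cup\ii\R$. Suppose that $m+1\geq5$, or that $m+1=4$ and $\alpha\neq0$. Then the mean curvature of any connected totally umbilical hypersurface $M\subset\tM$ is constant.
\end{thm}

No completeness or orientability of $M$, and no completeness of $\tM$, is assumed. In dimension $4$ the hypothesis $\alpha\neq0$ is needed, as $\mathbb S^2\times\mathbb H^2$ shows \cite[Example~5.1]{GN}; the case of real $\alpha\neq0$ in this dimension is not contained in \cite{GN}. Exactly one case of \cite[Theorem~1.2]{GN} is missing from Theorem~\ref{thm:main}, that of imaginary Killing spinors in dimension $3$. In that case the statement is false:

\begin{thm}\label{thm:counter}
The complete manifold $(\R\times\mathbb S^2,\,dt^2+e^{2t}g_{\mathbb S^2})$ carries an imaginary $\Spinc$ Killing spinor and contains a connected, properly embedded, totally umbilical surface of non-constant mean curvature.
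\end{thm}

The only earlier proof known to us is the one in \cite{GN}. It restricts $\psi$ to $M$, derives the Schr\"odinger--Lichnerowicz and Ricci identities for the induced $\Spinc$ structure, and differentiates two families of differential forms. It then treats five cases separately, two for real and three for imaginary $\alpha$. We need none of these steps, and we do not distinguish real from imaginary $\alpha$. Let $\nu$ be a unit normal and $H$ the mean curvature. We show in Lemma~\ref{lem:key} that wherever $dH\neq0$,
\[
T_x\tM\cdot\psi\ \subset\ \CC\,(\grad H)\cdot\psi+\CC\,\nu\cdot\psi .
\]
The left side has real dimension $m+1$ and the right side has real dimension at most $4$. This settles $m+1\geq5$, and one differentiation settles $m+1=4$.\medskip

The inputs, namely the Codazzi equation and the integrability condition of \eqref{eq:Killing}, are standard. As in \cite{GN}, we argue by contradiction in a frame containing the direction of $\grad H$. The idea of studying the space $T_x\tM\cdot\psi$ and the relation $Y\cdot\psi=\ii X\cdot\psi$ is taken from \cite{Mor}. The new step is to use the curvature identities without taking traces and to diagonalize the normal Jacobi operator on $\ker dH$. The integrability condition then factors in the Clifford algebra.

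\section{Preliminaries}\label{sec:prelim}

We fix notation and recall the two curvature identities to be used. General references for $\Spinc$ geometry are \cite{BHMMM, Fri}.\medskip

\textbf{Spinors and curvature:} The spinor bundle $\Sigma\tM$ has a Hermitian product $\langle\cdot,\cdot\rangle$ and a metric connection $\tn$, for which Clifford multiplication is parallel. Tangent vectors act skew-Hermitianly, and $X\cdot Y+Y\cdot X=-2g(X,Y)$. Therefore
\begin{equation}\label{eq:Clifford}
\re\langle X\cdot\psi,\psi\rangle=0,\qquad
\re\langle X\cdot\psi,Y\cdot\psi\rangle=g(X,Y)|\psi|^2 .
\end{equation}
We identify vectors with $1$-forms. A $2$-form $\omega$ acts as $\sum_{k<l}\omega(f_k,f_l)\,f_k\cdot f_l$, where $(f_k)$ is any orthonormal basis. Thus $X\wedge Y$ acts as $X\cdot Y$ when $X\perp Y$.

Put $\tR(X,Y)=[\tn_X,\tn_Y]-\tn_{[X,Y]}$ and $\tR(X,Y,V,W)=g(\tR(X,Y)V,W)$, and write $\tR_{X,Y}$ for the $2$-form $\tR(X,Y,\cdot,\cdot)$. If $\ii\widetilde\Omega$ is the curvature of the auxiliary line bundle, then the curvature of $\Sigma\tM$ on the pair $(X,Y)$ is the operator $\frac12\tR_{X,Y}\cdot{}+\frac\ii2\widetilde\Omega(X,Y)$. Differentiating \eqref{eq:Killing}, we see that an $\alpha$-Killing spinor satisfies
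\begin{equation}\label{eq:integrability}
\tR_{X,Y}\cdot\psi+\ii\,\widetilde\Omega(X,Y)\,\psi=2\alpha^2\,(Y\cdot X-X\cdot Y)\cdot\psi .
\end{equation}

An $\alpha$-Killing spinor is parallel for the connection $\tn_X-\alpha X\cdot{}$, so it has no zeros. By \eqref{eq:Clifford}, the real vector space
\[
E_x:=\{X\cdot\psi(x) : X\in T_x\tM\}\subset\Sigma_x\tM
\]
then satisfies
\begin{equation}\label{eq:E}
\dim_\R E_x=m+1\qquad\text{and}\qquad\psi(x)\notin E_x .
\end{equation}

\textbf{Totally umbilical hypersurfaces:} Let $M^m\subset\tM$ be a hypersurface with a local unit normal $\nu$. It is totally umbilical, with mean curvature $H$, if $\tn_X\nu=-HX$ for all $X\in TM$. A second differentiation gives the Codazzi equation
\begin{equation}\label{eq:Codazzi}
\tR(X,Y)\nu=dH(Y)\,X-dH(X)\,Y\qquad\text{for all }X,Y\in TM .
\end{equation}
The assertion to be proved is $dH=0$. It is local and independent of the sign of $\nu$, so we may assume that $\nu$ is defined on all of $M$.

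\section{The Killing spinor along a totally umbilical hypersurface}

Let $\psi$ be an $\alpha$-Killing spinor on $\tM$ and let $M$ be totally umbilical.

\begin{lemma}\label{lem:key}
Let $x\in M$ be a point with $dH_x\neq0$, and let $Z=\grad H/|\grad H|$. Then, at $x$,
\[
E_x\subset\CC\,Z\cdot\psi+\CC\,\nu\cdot\psi .
\]
\end{lemma}

\begin{proof}
We work at $x$ and put $h=|\grad H|>0$. Choose an orthonormal basis $e_1,\dots,e_{m-1}$ of $\ker dH\subset T_xM$ that diagonalizes the symmetric bilinear form $(X,Y)\mapsto\tR(\nu,X,\nu,Y)$ on this subspace. Together with $Z$ and $\nu$ it forms an orthonormal basis of $T_x\tM$. So it suffices to prove $e\cdot\psi\in\CC\,Z\cdot\psi+\CC\,\nu\cdot\psi$ for each $e=e_j$.

For $X,Y\in T_xM$, the pair symmetry of $\tR$ and \eqref{eq:Codazzi} give
\[
\tR(\nu,e,X,Y)=\tR(X,Y,\nu,e)=h\,\big(g(e,X)g(Z,Y)-g(e,Y)g(Z,X)\big).
\]
Moreover $\tR(\nu,e,\nu,e_k)=0$ for $k\neq j$. Hence there are $p,q\in\R$ with
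\[
\tR_{\nu,e}=h\,e\wedge Z+p\,\nu\wedge e+q\,\nu\wedge Z .
\]
Insert this in \eqref{eq:integrability} with $(X,Y)=(\nu,e)$, where the right side is $-4\alpha^2\,\nu\cdot e\cdot\psi$. With the real numbers $b=(p+4\alpha^2)/h$ and $c=q/h$ we get
\[
(e\cdot Z+b\,\nu\cdot e+c\,\nu\cdot Z)\cdot\psi\in\CC\,\psi .
\]
Up to an additive scalar, the operator on the left is a product of two vectors:
\[
e\cdot Z+b\,\nu\cdot e+c\,\nu\cdot Z=(b\nu-Z)\cdot(e+c\nu)+bc .
\]
Thus $(b\nu-Z)\cdot(e+c\nu)\cdot\psi=\mu\psi$ for some $\mu\in\CC$. Multiplying by $b\nu-Z$, whose square is $-(1+b^2)\neq0$, we obtain
\[
e\cdot\psi=-c\,\nu\cdot\psi-\frac{\mu}{1+b^2}\,(b\nu-Z)\cdot\psi .\qedhere
\]
\end{proof}

\section{Proof of the main result: Theorem~\ref{thm:main}}

Suppose that the open set $U=\{x\in M: dH_x\neq0\}$ is not empty. By Lemma~\ref{lem:key}, for $x\in U$ the space $E_x$ lies in a complex subspace of $\Sigma_x\tM$ of real dimension at most $4$.\medskip

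\textit{Case 1: $m+1\geq5$.} This contradicts $\dim_\R E_x=m+1$.\medskip

\textit{Case 2: $m+1=4$ and $\alpha\neq0$.} Now the inclusion is an equality, so $E_x$ is a complex subspace for every $x\in U$. Hence there is a unique section $Y$ of $T\tM|_U$ with
\begin{equation}\label{eq:Y}
Y\cdot\psi=\ii\,Z\cdot\psi .
\end{equation}
By \eqref{eq:Clifford} we have $g(Y,V)|\psi|^2=\re\langle\ii Z\cdot\psi,V\cdot\psi\rangle$ for all $V\in T\tM|_U$. So $Y$ is smooth and orthogonal to $Z$, and it follows that $Y\cdot Z\cdot\psi=-Z\cdot Y\cdot\psi=\ii\psi$. Differentiating \eqref{eq:Y} in the direction $Z$, which is tangent to $U$, therefore gives
\[
(\tn_ZY)\cdot\psi+\ii\alpha\psi=\ii\,(\tn_ZZ)\cdot\psi-\ii\alpha\psi .
\]
Since $E_x$ is complex and $\alpha\neq0$, this shows $\psi(x)\in E_x$, contradicting \eqref{eq:E}.\medskip

In both cases $dH=0$, and $H$ is constant because $M$ is connected.\qed

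\section{Totally umbilical surfaces in dimension \texorpdfstring{$3$}{3}}

Both ingredients of our counterexample are of a known kind. The spinor comes from the warped product construction of \cite{Baum, GN15}, which we verify by a conformal change as in \cite[Section~3]{Car}. Totally umbilical surfaces of $\mathbb S^2\times\R$ and of the corresponding warped products are studied in \cite{ST} and \cite{CFP}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
With $s=e^{-t}$, the manifold becomes $\tM=(0,\infty)\times\mathbb S^2$ with the metric $g=s^{-2}g_0$, where $g_0=ds^2+g_{\mathbb S^2}$.\medskip

\textit{The spinor.} The canonical $\Spinc$ structure of the K\"ahler manifold $\mathbb S^2$ induces a $\Spinc$ structure on the product $(\tM,g_0)$ with a parallel spinor $\varphi\neq0$ \cite{Mor}. Denote its connection by $\nabla^0$ and its Clifford multiplication by $\cdot_0$. Multiplication by $\partial_s$ is parallel and has square $-1$. After projecting to an eigenbundle, we may thus assume that $\partial_s\cdot_0\varphi=\varepsilon\ii\varphi$ with $\varepsilon\in\{1,-1\}$.

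For a metric $g=e^{2u}g_0$ with the same auxiliary connection, the standard identification of the spinor bundles gives
\[
X\cdot\chi=e^uX\cdot_0\chi,\qquad
\tn_X\chi=\nabla^0_X\chi-\tfrac12X\cdot_0\grad_{g_0}u\cdot_0\chi-\tfrac12X(u)\chi
\]
for every spinor field $\chi$; see \cite[Proposition~2.33]{BHMMM} and \cite[Section~2.2]{Car}. Here $u=-\log s$ and $\grad_{g_0}u=-s^{-1}\partial_s$. So $\psi=e^{u/2}\varphi$ satisfies
\[
\tn_X\psi=\frac1{2s}\,X\cdot_0\partial_s\cdot_0\psi=\frac{\varepsilon\ii}{2}\,X\cdot\psi ,
\]
and $\psi$ is an imaginary Killing spinor.\medskip

\textit{The surface.} Taking $r=e^s$ as the Euclidean radius, we identify
\[
\tM=\{x\in\R^3: r=|x|>1\},\qquad g=f^{-2}g_{\mathrm{eucl}},\qquad f=r\log r .
\]
Let $M$ be the plane $\{x_3=2\}$, with unit normal $\nu=f\partial_3$. If $D$ is the Euclidean connection and $X\in TM$, the conformal change formula for the Levi-Civita connection gives
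\[
\tn_X\nu=D_X\nu-\frac{X(f)}f\,\nu-\frac{\nu(f)}f\,X=-(\partial_3f)\,X .
\]
Hence $M$ is totally umbilical with
\[
H=\partial_3f=\frac{2(1+\log r)}{r}.
\]
As $r$ takes all values in $[2,\infty)$ on $M$, the function $H$ is not constant.
\end{proof}

\begin{remark}
The conflict with \cite{GN} comes from a sign in the third subcase of Case~2 in Section~5 of that paper. In its notation, put $A=\langle dH\cdot\nu\cdot\varphi,e_i\cdot\varphi\rangle$. Pairing the Ricci identity for $X=e_i$ with $\nu\cdot\varphi$ produces the right side $-\frac12\langle dH\cdot e_i\cdot\varphi,\nu\cdot\varphi\rangle$. This equals $\frac12A$, but is given there as $-\frac12A$. With the correct sign, comparison with the preceding equation yields $(m-2)A=0$. This gives the required $A=0$ only for $m\geq3$.
\end{remark}

We end with an exact criterion that replaces the false statement. In dimension $3$ the spinor bundle has real rank $4$. By \eqref{eq:Clifford} and \eqref{eq:E}, $E_x$ is then the real orthogonal complement of $\psi(x)$. So there is a unique vector field $\xi$ with $\xi\cdot\psi=\ii\psi$, and $|\xi|=1$.

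\begin{prop}
Let $\tM^3$ have scalar curvature $\widetilde{\mathrm{scal}}$ and carry an $\alpha$-Killing spinor. Put $\kappa=\frac12\widetilde{\mathrm{scal}}-12\alpha^2$. On a connected totally umbilical surface $M\subset\tM$ we have
\[
dH(X)=-\kappa\,g(\xi,\nu)\,g(\xi,X)\qquad\text{for all }X\in TM .
\]
Thus $H$ is constant if and only if $\xi$ is tangent or normal to $M$ at each point of $M$ where $\kappa\neq0$.
\end{prop}

\begin{proof}
Let $S_{X,Y}=\tR_{X,Y}+4\alpha^2X\wedge Y$. By \eqref{eq:integrability}, $S_{X,Y}\cdot\psi\in\ii\R\,\psi=\R\,\xi\cdot\psi$. In dimension $3$ a $2$-form acts, up to sign, as its Hodge dual, so $S_{X,Y}$ is a multiple of $*\xi$. By pair symmetry, $S=-k\,(*\xi)\otimes(*\xi)$ for some function $k$. Taking traces, we find
\[
\widetilde{\mathrm{Ric}}=8\alpha^2g+k\,(g-\xi\otimes\xi)\qquad\text{and then}\qquad k=\kappa .
\]
Finally, the trace of \eqref{eq:Codazzi} for $m=2$ reads $dH(X)=\widetilde{\mathrm{Ric}}(X,\nu)$.
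\end{proof}

\end{document}
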